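\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\calE}{\mathcal E}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\rr}{\mathsf r}
\newcommand{\cc}{\mathsf c}
\newcommand{\PO}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\DeclareMathOperator{\HER}{Her}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Step}{Step}
\DeclareMathOperator{\Jump}{Jump}
\DeclareMathOperator{\Same}{Same}
\DeclareMathOperator{\Cell}{Cell}
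\DeclareMathOperator{\Ok}{Ok}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Clash}{Clash}
\DeclareMathOperator{\Many}{Many}
\DeclareMathOperator{\Ord}{Ord}

\title{Hereditary First-Order Logic:\\ no hard quantifier prefix class has a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a first-order sentence $\phi$, let $\HER(\phi)$ be the problem of deciding whether all substructures of a given finite structure satisfy $\phi$. Bodirsky and Guzm\'an-Pro proved that a quantifier prefix admits coNP-complete problems of this form if it contains $\exists\exists\forall$ or $\exists\forall\exists$ as a subword, and only polynomial-time solvable problems otherwise. They conjectured that $\HER(\phi)$ can also be coNP-intermediate.

We prove the conjecture for every prefix of the first kind. If $\PO\neq\NP$, then each such prefix admits infinitely many pairwise incomparable coNP-intermediate constraint satisfaction problems, and it is $\Sigma^0_2$-complete to decide whether a sentence with this prefix defines a problem in P. With finitely many exceptions, each such prefix admits a coNP-intermediate problem over every non-monadic signature. The remaining prefixes fall into three classes, whose hardest problems are first-order definable, NL-complete, and P-complete, respectively.
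\end{abstract}

\tableofcontents

\section{Introduction}

A family of problems in NP has a \emph{dichotomy} if each of its members is in P or NP-complete; the same term is used for coNP. Finite-domain constraint satisfaction problems (CSPs) have a dichotomy~\cite{Bulatov,Zhuk}, while Ladner~\cite{Ladner} showed that NP itself has none unless $\PO=\NP$. Ladner's argument extends to problems that ask for a pattern in a graph or a structure. Chen, Thurley, and Weyer~\cite{CTW} obtained intermediate induced subgraph isomorphism problems, and Bodirsky and Grohe~\cite{BodirskyGrohe} obtained intermediate homomorphism problems, among them coNP-intermediate CSPs of $\omega$-categorical structures. In those results the patterns are selected by a Turing machine. Here we study the case where they are the models of a first-order sentence, and we find that three quantifiers already rule out a dichotomy.

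\subsection*{Hereditary first-order logic}
Following Bodirsky and Guzm\'an-Pro~\cite{HerFO}, we write $\HER(\phi)$ for the class of finite structures all of whose non-empty induced substructures satisfy the first-order sentence $\phi$. The classes of this form make up \emph{hereditary first-order logic} (HerFO). They all lie in coNP, and they include forests, chordal graphs, and acyclic digraphs. The \emph{tractability problem} asks whether $\HER(\phi)$ is in P for a given $\phi$.

\subsection*{Prefix classifications}
Call a quantifier prefix \emph{hard} if it contains $\exists\exists\forall$ or $\exists\forall\exists$ as a subword. Every other prefix is of the form $\forall^*\exists^*$ or $\forall^*\exists\forall^*$. The main theorem of~\cite{HerFO} states that $\HER(\phi)$ is in P if the prefix of $\phi$ is not hard, and that every hard prefix admits a coNP-complete problem over every non-monadic signature. It is a counterpart of the prefix classification of existential second-order logic (ESO) by Gottlob, Kolaitis, and Schwentick~\cite{GKS}, which Tantau~\cite{Tantau} refined below P.

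The theorem identifies the hardest problems with a hard prefix, and leaves open what lies between these and P. Two questions about this are posed in~\cite{HerFO}. The first is the conjecture that HerFO contains coNP-intermediate problems. The second is whether the tractability problem is undecidable for the prefix $\exists\exists\forall$; undecidability is stated there for prefixes containing $\exists\forall\exists$ or $\exists\exists\exists\forall$. In later work~\cite{ExtESO}, the same authors showed that HerFO has, up to complementation, the computational power of a logic called \emph{extensional ESO}, and they renewed the conjecture for that logic. They also showed that, unless $\mathrm E=\mathrm{NE}$, some problem in coNP is not polynomial-time equivalent to any problem in HerFO. This blocks the usual way of transferring Ladner's theorem to a logic.

\subsection*{Our contributions}
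We answer both questions, and we do so for every hard prefix. Our classification (Theorem~\ref{thm:main}) places each prefix $Q$ in one of four cases.
\begin{itemize}
\item If $Q$ is of the form $\forall^*\exists^*$, then all problems are first-order definable (this is from~\cite{HerFO}).
\item If $Q$ is of the form $\forall^*\exists\forall$, then all problems are in NL, and some are NL-complete.
\item If $Q$ is of the form $\forall^*\exists\forall\forall\forall^*$, then all problems are in P (also from~\cite{HerFO}), and some are P-complete.
\item If $Q$ is hard and $\PO\ne\NP$, then there are infinitely many pairwise incomparable coNP-intermediate problems, and the tractability problem is $\Sigma^0_2$-complete. This holds even for CSPs, and it also holds for signatures with one binary and otherwise unary symbols.
\end{itemize}
The last case is the main new result. It also confirms the conjecture for extensional ESO (Corollary~\ref{cor:eso}).

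We then fix an arbitrary non-monadic signature, such as that of digraphs, and assume $\PO\neq\NP$. We show that all but finitely many hard prefixes still admit coNP-intermediate problems, and we determine the sets of prefixes for which the tractability problem is decidable (Theorem~\ref{thm:fixed}).

\subsection*{Techniques}
We construct sentences whose counterexamples either are easy to find or record a computation accepting some number $n$. Finding a counterexample of the second kind is at least as hard as finding a clique of size $n$. We then let the accepted numbers form a set with long gaps.

Several ingredients are classical. The gaps come from delayed diagonalization~\cite{Ladner,Schoening}, applied to pattern sizes as in~\cite{BodirskyGrohe,CTW}. Reading a grid off the pairs of a $\forall\exists\forall$-model goes back to B\"uchi~\cite{Buchi} and to Kahr, Moore, and Wang~\cite{KMW}. Replacing unary symbols by distinguished vertices is standard in work on the classical decision problem~\cite{BGG}, and the six families of prefixes in Section~\ref{sec:digraphs} are modelled on the reduction classes studied there.

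For $\exists\exists\forall$ we use a feature of hereditary model checking: a locally incorrect part of the input can itself be made a counterexample. Goldfarb's theorem~\cite{Goldfarb} on $\forall\forall\exists$-sentences with equality suggests another route to undecidability for this prefix, but we do not need it.

\subsection*{Outline}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:three} encodes computations with three variables, and Section~\ref{sec:digraphs} carries the encoding over to digraphs. The diagonalization is in Section~\ref{sec:gaps}. We prove the classification in Section~\ref{sec:prefixes} and list open problems in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelims}

\subsection*{Structures and sentences}
Signatures are finite and relational, structures are non-empty, and formulas may use equality. We write $A$ for the domain of $\bA$, and $[n]$ for $\{1,\dots,n\}$. \emph{Graphs} are undirected and loopless. \emph{Digraphs} are arbitrary $\{E\}$-structures with $E$ binary.

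Subwords of a prefix need not be contiguous. Adding unused variables extends a prefix to any prefix containing it as a subword. The \emph{dual} of a prefix is obtained by exchanging $\forall$ and $\exists$. A signature is \emph{non-monadic} if it has a symbol $R$ of arity at least two. Replacing $E(x,y)$ by $R(x,y,\dots,y)$ turns a digraph sentence into a sentence over such a signature, with the same prefix and a log-space equivalent problem.

A formula is \emph{positive} if it is built from atoms using $\wedge,\vee,\exists,\forall$, and \emph{negative} if it is the negation of a positive formula. Positive sentences are preserved by surjective homomorphisms. For a possibly infinite structure $\bB$, the class $\CSP(\bB)$ consists of the finite structures with a homomorphism to $\bB$. A non-empty class of finite structures is of this form if and only if it is closed under inverse homomorphisms and disjoint unions~\cite{Book}.

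For standard facts from complexity theory see~\cite{Papadimitriou}. All Turing reductions are polynomial-time, and two problems are \emph{incomparable} if neither Turing-reduces to the other. We call a problem \emph{coNP-intermediate} if it is in coNP, is not in P, and is not coNP-hard even under Turing reductions.

\subsection*{Witnesses}
It is convenient to work with complements. A \emph{witness} for a sentence $\psi$ in a finite structure $\bA$ is a non-empty subset of $A$ that induces a model of $\psi$. Let $\Sub(\psi)$ be the class of finite structures that have a witness for $\psi$. Thus $\Sub(\psi)$ is the complement of $\HER(\neg\psi)$, and $\neg\psi$ has the prefix dual to that of $\psi$.

\begin{definition}
Let $S\subseteq\{2,3,\dots\}$. A sentence $\psi$ is \emph{tuned to $S$} if the following hold.
\begin{itemize}
\item[(T1)] Given a graph $\bG$ and $n\in S$ with $n\le |G|$, one can compute in polynomial time a structure that is in $\Sub(\psi)$ if and only if $\bG$ has a clique of size $n$.
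\item[(T2)] There are a constant $c$ and a polynomial-time decidable class $\calE\subseteq\Sub(\psi)$ such that every $\bA\in\Sub(\psi)\setminus\calE$ has a witness of size at most $n^c$ for some $n\in S$ with $n\le|A|$.
\end{itemize}
\end{definition}

We call $S\subseteq\{2,3,\dots\}$ a \emph{log-space set} if $\{1^n: n\in S\}$ is decidable in logarithmic space. As an input to an algorithm, such a set is given by a machine together with its space bound.

\section{Encoding computations with three variables}\label{sec:three}

In this section and the next we fix a log-space set $S$ and construct sentences tuned to it. No complexity-theoretic assumption is used, and all sentences are computable from $S$.

\subsection*{Tables}
A \emph{grid system} consists of the following data.
\begin{itemize}
\item A finite set of \emph{labels}, divided into two \emph{sorts}: row labels and column labels.
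\item A relation $\lambda\triangleright\lambda'$ between labels of the same sort, read as ``$\lambda'$ may follow $\lambda$''.
\item Disjoint sets of \emph{initial} and \emph{final} labels, such that $\lambda\triangleright\lambda'$ implies that $\lambda$ is not final and $\lambda'$ is not initial.
\item A set $T(\lambda,\lambda',\mu)\subseteq\{0,1\}^2$ for all $\lambda\triangleright\lambda'$ and all $\mu$ of the other sort.
\end{itemize}
A \emph{table} consists of row labels $\lambda_0\triangleright\dots\triangleright\lambda_s$, column labels $\mu_0\triangleright\dots\triangleright\mu_t$, and entries $b_{i,j}\in\{0,1\}$ for $0\le i\le s$ and $0\le j\le t$. We require that $\lambda_0,\mu_0$ are initial, that $\lambda_s,\mu_t$ are final, and that
\[
(b_{i,j},b_{i+1,j})\in T(\lambda_i,\lambda_{i+1},\mu_j),\qquad
(b_{i,j},b_{i,j+1})\in T(\mu_j,\mu_{j+1},\lambda_i)
\]
whenever these entries exist. Note that $s,t\geq1$. The \emph{size} of the table is $s+t+2$.

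\begin{lemma}\label{lem:tables}
From $S$ one can compute a grid system with the following properties, for some constant $c$.
\begin{enumerate}
\item The size of every table lies between $n$ and $n^c$ for some $n\in S$.
\item Given $n\in S$, a table with $s,t\ge n$ and $b_{s,0}=0$ can be computed in time polynomial in $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every log-space machine can be converted effectively into an equivalent deterministic two-way finite automaton with several heads~\cite{Hartmanis}. Take such an automaton for $\{1^n:n\in S\}$, with $d$ heads. Give head $h$ its own tape $\lend1^{n_h}\rend$, with positions $0,\dots,n_h+1$. Heads start at position $0$ and never leave their tapes.

Add a first phase that moves all heads to the right simultaneously, rejects unless they reach $\rend$ together, and moves them back. Add a last phase that moves all heads to $\rend$ before accepting. We may assume that the start state $q_0$ is never re-entered and that the only accepting state $q_+\neq q_0$ has no transitions. The automaton now accepts if and only if $n_1=\dots=n_d=n$ for some $n\in S$. An accepting run has at least $n$ steps, and it has $O((n+2)^d)$ steps because no configuration repeats. We write $\delta(q,\sigma)=(q',\varepsilon)$ for the transitions, where $\sigma\in\{\lend,1,\rend\}^d$ lists the scanned symbols and $\varepsilon\in\{-1,0,1\}^d$ lists the moves.

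The row labels are the tuples $(q,\sigma,\pi,\varepsilon)$ with $\pi\in\{0,1\}^d$. They record a state, the scanned symbols, the parities of the head positions, and the previous moves. Put $(q,\sigma,\pi,\varepsilon)\triangleright(q',\sigma',\pi',\varepsilon')$ if $\delta(q,\sigma)=(q',\varepsilon')$ and $\pi'\equiv\pi+\varepsilon' \pmod 2$. The initial row label is $(q_0,\lend^d,\bar0,\bar0)$, and the final ones are those with state $q_+$.

The column labels are the triples $(h,\gamma,\nu)\in[d]\times\{\lend,1,\rend\}\times\{0,1\}$. Put $(h,\gamma,\nu)\triangleright(h,\gamma',1-\nu)$ if $\gamma\ne\rend$ and $\gamma'\ne\lend$, and put $(h,\rend,\nu)\triangleright(h+1,\lend,0)$ for $h<d$. The initial column label is $(1,\lend,0)$, and the final ones are $(d,\rend,0)$ and $(d,\rend,1)$. So the columns of a table spell out $d$ tapes, together with the parity of each position.

Consider a cell with row label $(q,\sigma,\pi,\varepsilon)$ and column label $(h,\gamma,\nu)$. Call it \emph{current} if $\nu=\pi_h$, and \emph{marked} if its entry is $1$. We impose three rules.
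\begin{itemize}
\item[(R1)] If the row label is initial and $\gamma=\lend$, then the cell is marked.
\item[(R2)] If the cell is marked and current, then $\gamma=\sigma_h$, and the cell in the same column and the next row, if there is one, is marked.
\item[(R3)] If the cell is marked and not current, then the cell $\varepsilon_h$ places to its right, if there is one, is marked.
\end{itemize}
Each rule involves one cell or two adjacent cells, and refers only to their entries and labels. Every cell has a neighbour, so the rules can be expressed by the sets $T$.

For the first item, take any table and run the automaton on the tapes spelled out by its columns. Let $P_i(h)$ be the position of head $h$ after $i$ steps. We claim for $0\le i\le s$ that the run lasts at least $i$ steps, that $\lambda_i$ has the correct state and parities, and that for each $h$ the cell of row $i$ at position $P_i(h)$ of tape $h$ is marked.

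For $i=0$ this follows from (R1). Suppose that it holds for some $i<s$. The cells in question are current, so by (R2) the label $\lambda_i$ lists the symbols that are actually scanned. Hence the run continues, and $\lambda_{i+1}$ has the correct state, moves, and parities. Again by (R2), position $P_i(h)$ is marked in row $i+1$. If head $h$ moves, then this cell is not current, and (R3) marks position $P_{i+1}(h)$. This proves the claim.

Since $\lambda_s$ is final, the run accepts after exactly $s$ steps. So all $n_h$ equal some $n\in S$, we have $s=O((n+2)^d)$, and $t+1=d(n+2)$. As $n\geq 2$, the first item follows.

For the second item, label the rows and columns according to the accepting run for $n$. On each tape $h$, mark in row $i$ exactly the position $P_i(h)$ and, if $i\geq1$, the position $P_{i-1}(h)$. A marked cell is then current if and only if it is at position $P_i(h)$, and (R1)--(R3) follow. Clearly $s,t\ge n$. Finally, $P_s(1)=n+1$ and $P_{s-1}(1)\ge n$, so $b_{s,0}=0$.
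\end{proof}

\subsection*{The $\exists\forall\exists$ and $\exists\exists\forall$ fragments}
Fix the grid system from Lemma~\ref{lem:tables}. Let $\tau_S$ consist of a unary symbol $U_\lambda$ for each label $\lambda$ and two binary symbols $B_0,B_1$. An element \emph{has label} $\lambda$ if it satisfies $U_\lambda$. Elements will stand for rows and columns, and the relation $B_b$ between a row and a column will stand for the entry $b$. Within each sort, $B_0$ also serves as the successor relation.

Put $\beta_b(x,z):=B_b(x,z)\vee B_b(z,x)$. Each of the following conditions is expressed by a positive quantifier-free formula, obtained by taking a disjunction over the labels and bits involved.
\begin{itemize}
\item $\Same(x,z)$: $x$ and $z$ have labels of the same sort.
\item $\Cell(x,z)$: $x$ and $z$ have labels of different sorts, and $\beta_0(x,z)\vee\beta_1(x,z)$.
\item $\Step(x,y)$: $B_0(x,y)$, and $x,y$ have labels $\lambda\triangleright\lambda'$.
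\item $\Jump(x,y)$: $x$ has a final label and $y$ has an initial label of the other sort.
\item $\Ok(x,y,z)$: $B_0(x,y)$, the elements $x,y$ have labels $\lambda\triangleright\lambda'$, the element $z$ has a label $\mu$ of the other sort, and $\beta_b(x,z)\wedge\beta_{b'}(y,z)$ for some $(b,b')\in T(\lambda,\lambda',\mu)$.
\item $\Err(x,y,z)$: the same as $\Ok(x,y,z)$, but for some $(b,b')\notin T(\lambda,\lambda',\mu)$.
\item $\Clash(x,y)$: $x$ has two different labels, or $\beta_0(x,y)\wedge\beta_1(x,y)$.
\end{itemize}
Let $\Err^*(x,y,z)$ be the disjunction of $\Err$ over all orderings of $x,y,z$. We define the positive sentences $\psi_1:=\forall x\exists y\forall z.\,\chi_1$ and $\psi_2:=\forall x\forall y\exists z.\,\chi_2$, where
\begin{align*}
\chi_1:={}&\Clash(x,y)\vee\Jump(x,y)\vee\big(\Step(x,y)\wedge(\Same(x,z)\vee\Ok(x,y,z))\big),\\
\chi_2:={}&\Clash(x,z)\vee\Err^*(x,y,z)\vee\big(x=y\wedge\Cell(x,z)\big)\\
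&\vee\big((\Same(x,y)\vee\Cell(x,y))\wedge(\Step(x,z)\vee\Jump(x,z))\big).
\end{align*}

A \emph{clash} is a pair satisfying $\Clash$, and an \emph{error} is a triple satisfying $\Err$. A structure is \emph{regular} if it has no clash and the relation $\Step$ has no directed cycle, where loops count as cycles.

In a structure without clashes, a \emph{realization} is a pair of directed $\Step$-paths, one with row labels and one with column labels, such that
\begin{itemize}
\item each path leads from an initial label to a final label, and
\item $\Ok(x,y,z)$ holds whenever $y$ is the successor of $x$ on one path and $z$ lies on the other.
\end{itemize}
Without clashes, labels and entries are unique. A realization therefore determines a table whose size is the number of its elements.

\begin{lemma}\label{lem:witness}
Let $\bA$ be a finite $\tau_S$-structure.
\begin{enumerate}
\item If $\bA$ is not regular, then it is in $\Sub(\psi_1)$ and in $\Sub(\psi_2)$.
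\item If $\bA$ is regular and has an error, then it is in $\Sub(\psi_2)$.
\item If $\bA$ is regular, then the elements of any realization form a witness for $\psi_1$ and for $\psi_2$.
\item If $\bA$ is regular, then every witness for $\psi_1$ contains a realization. If in addition $\bA$ has no error, then so does every witness for $\psi_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element with two labels is a witness for both sentences, and so is a pair satisfying the symmetric condition $\beta_0\wedge\beta_1$. If there is no clash, then all elements of a $\Step$-cycle have labels of the same sort. They form a witness by the last disjuncts of $\chi_1$ and $\chi_2$.

(2) By regularity, the three elements of an error are distinct. They form a witness for $\psi_2$. Indeed, for $x\neq y$ the third element satisfies $\Err^*(x,y,z)$, and for $x=y$ an element $z$ of the other sort satisfies $\Cell(x,z)$.

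(3) For the existential variable choose the successor of $x$ on its path. If $x$ is last on its path, choose the first element of the other path. This satisfies $\chi_1$. It also satisfies $\chi_2$, since $\Ok$ ensures that $\Cell$ holds between any two elements on different paths.

(4) Let $X\subseteq A$ and $f\colon X\to X$ be such that every pair $(x,f(x))$ satisfies $\Step$ or $\Jump$. Steps preserve the sort and jumps change it. Since there is no $\Step$-cycle, the sequence $x,f(x),f^2(x),\dots$ makes infinitely many jumps. Three consecutive jumps enclose two $\Step$-paths, one of each sort, which lead from initial to final labels.

If $X$ is a witness for $\psi_1$, let $f(x)$ be a valid choice of $y$ for $x$. As there is no clash, $f$ is as above. If $(x,f(x))$ is a step and $z\in X$ has the other sort, then $\chi_1$ yields $\Ok(x,f(x),z)$. So the two paths form a realization.

Now let $X$ be a witness for $\psi_2$, and suppose that $\bA$ has no error. By regularity $\chi_2(a,a,a)$ fails for every $a$, so $|X|\geq2$. For $x\ne y$ only the last disjunct of $\chi_2$ can hold. Hence there is a function $f$ as above, and $\Cell$ holds between any two elements of $X$ of different sorts. If $x,y$ are consecutive on one of the two paths and $z$ lies on the other, we therefore have $\Ok(x,y,z)$ or $\Err(x,y,z)$. The latter is excluded, so the paths form a realization.
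\end{proof}

\subsection*{Hard instances}
Let $\bG$ be a graph and $n\in S$. Take the table from the second item of Lemma~\ref{lem:tables}. The $\tau_S$-structure $\bA_{\bG,n}$ has elements $\rr(i,u)$ with label $\lambda_i$ and $\cc(j,u)$ with label $\mu_j$, for $0\le i\le s$, $0\le j\le t$, and $u\in G$.

Call $\rr(i,u)$ and $\cc(j,v)$ \emph{incompatible} if $i,j\in[n]$ and either $i=j$ and $u\neq v$, or $i\neq j$ and $uv$ is not an edge of $\bG$. Otherwise call them \emph{compatible}. The binary relations consist of exactly the following pairs.
\begin{itemize}
\item $B_0$ contains all pairs $(\rr(i,u),\rr(i+1,v))$ and $(\cc(j,u),\cc(j+1,v))$.
\item For compatible $\rr(i,u)$ and $\cc(j,v)$, the pair $(\rr(i,u),\cc(j,v))$ is in $B_0$ if $b_{i,j}=0$. If $b_{i,j}=1$, then this pair and its reverse are in $B_1$.
\end{itemize}

\begin{lemma}\label{lem:instances}
The structure $\bA_{\bG,n}$ is regular and has no error. It contains a realization if and only if $\bG$ has a clique of size $n$.
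\end{lemma}

\begin{proof}
There is no clash by construction, and every step increases the index by one. There is no error because the relations between rows and columns agree with the entries of a table.

Only $\lambda_0,\mu_0$ are initial and only $\lambda_s,\mu_t$ are final among the labels of the table. So the realizations are exactly the pairs of sequences $\rr(0,u_0),\dots,\rr(s,u_s)$ and $\cc(0,v_0),\dots,\cc(t,v_t)$ in which every row is compatible with every column. This says that $u_i=v_i$ for $i\in[n]$ and that $u_1,\dots,u_n$ are pairwise adjacent.
\end{proof}

\begin{proposition}\label{prop:csp}
The sentences $\psi_1$ and $\psi_2$ are tuned to $S$. Moreover, $\HER(\neg\psi_1)$ and $\HER(\neg\psi_2)$ are CSPs.
\end{proposition}

\begin{proof}
Condition (T1) follows from Lemmas~\ref{lem:witness} and~\ref{lem:instances}. For (T2), let $\calE$ consist of the structures that are not regular and, in the case of $\psi_2$, also those with an error. This class is in P, and it is contained in $\Sub(\psi_i)$ by Lemma~\ref{lem:witness}. By the same lemma, every other member of $\Sub(\psi_i)$ has a realization as a witness. Its size lies between $n$ and $n^c$ for some $n\in S$, by Lemma~\ref{lem:tables}.

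Since $\psi_i$ is positive, homomorphisms map witnesses to witnesses. So $\HER(\neg\psi_i)$ is closed under inverse homomorphisms. By Lemma~\ref{lem:witness}, a structure is in $\Sub(\psi_i)$ if and only if it contains an element with two labels, a pair satisfying $\beta_0\wedge\beta_1$, a $\Step$-cycle, a realization, or (for $i=2$) an error. Each of these configurations is connected, so $\HER(\neg\psi_i)$ is closed under disjoint unions. It contains the one-element structure with empty relations, and hence it is a CSP.
\end{proof}

At the cost of positivity, one binary symbol suffices. Consider the definitions
\begin{equation}\label{eq:B}
B_0(x,y):=E(x,y)\wedge\neg E(y,x),\qquad B_1(x,y):=E(x,y)\wedge E(y,x).
\end{equation}

\begin{corollary}\label{cor:onebinary}
The sentences obtained from $\psi_1$ and $\psi_2$ by substituting~\eqref{eq:B} are tuned to $S$.
\end{corollary}

\begin{proof}
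The definitions are quantifier-free, so a structure has the same witnesses as the $\tau_S$-structure defined in it. This gives (T2). For (T1), note that applying~\eqref{eq:B} to $E:=B_0\cup B_1$ recovers $\bA_{\bG,n}$.
\end{proof}

\section{Digraph sentences}\label{sec:digraphs}

We now remove the unary symbols, using more quantifiers. Number the labels $1,\dots,m$, write $L(x)$ for $E(x,x)$, and let $\bar w=(w_0,\dots,w_{m+1})$. Let $K(\bar w)$ state that, for all $i$ and $j$, the atom $E(w_i,w_j)$ holds if and only if $j\in\{i,i+1\}$. A tuple satisfying $K$ is a \emph{key}. It is an induced directed path on $m+2$ distinct looped vertices, so it is determined by its set of entries.

Let $\bar w$ be a key in a digraph $\bD$ that has a loopless vertex. The $\tau_S$-structure $\bD_{\bar w}$ is defined on the loopless vertices of $\bD$. Its binary relations are given by~\eqref{eq:B}, and $x$ has the label with number $i\in[m]$ if $E(w_i,x)$ holds. In this section, $B_0$, $\chi_1$, and $\chi_2$ denote the digraph formulas obtained by substituting these definitions.

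The digraph $\bD_{\bG,n}$ is obtained from $\bA_{\bG,n}$ by setting $E:=B_0\cup B_1$ and adding
\begin{itemize}
\item a key $\bar w$ on new vertices,
\item arcs in both directions between $w_i$ and every element with label number $i$, for $i\in[m]$, and
\item the arcs $(\cc(t,v),w_0)$ and $(w_{m+1},\rr(0,v))$ for all $v\in G$.
\end{itemize}
Its only looped vertices are those of $\bar w$, and $(\bD_{\bG,n})_{\bar w}=\bA_{\bG,n}$.

\subsection*{Five families of prefixes}
Let $\Many(\bar w,z)$ state that its $m+3$ arguments are distinct and looped. Let $\Ord(\bar w)$ state that if the entries of $\bar w$ are distinct and looped, then some permutation of them is a key. Put
\begin{align*}
\alpha_1&:=K(\bar w)\wedge\neg L(y)\wedge\big(L(x)\vee L(z)\vee\chi_1\big),\\
\alpha_2&:=K(\bar w)\wedge\neg L(z)\wedge\big(L(x)\vee L(y)\vee\chi_2\big),
\end{align*}
and consider the sentences
\begin{align*}
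\theta_1&:=\exists\bar w\,\forall x\,\exists y\,\forall z.\ \alpha_1,\\
\theta_2&:=\exists\bar w\,\forall x\,\forall y\,\exists z.\ \alpha_2,\\
\theta_3&:=\forall x\,\exists\bar w\,\exists y\,\forall z.\ \alpha_1\wedge\big(L(z)\Rightarrow z\in\{w_0,\dots,w_{m+1}\}\big),\\
\theta_4&:=\forall x\,\forall y\,\exists\bar w\,\exists z.\ \alpha_2\vee\Many(\bar w,z),\\
\theta_5&:=\forall\bar w\,\forall x\,\forall y\,\exists z.\ \Ord(\bar w)\wedge\big(\alpha_2\vee(\neg K(\bar w)\wedge L(z)\wedge z\notin\{w_0,\dots,w_m\})\big).
\end{align*}

\begin{lemma}\label{lem:five}
The sentences $\theta_1,\dots,\theta_5$ are tuned to $S$.
\end{lemma}

\begin{proof}
For $i\in\{1,2\}$, a digraph $\bD$ satisfies $\theta_i$ if and only if it has a key $\bar w$ such that $\bD_{\bar w}$ is defined and satisfies $\psi_i$. Hence $\bD\in\Sub(\theta_i)$ if and only if $\bD_{\bar w}\in\Sub(\psi_i)$ for some key $\bar w$. In that case $\bar w$ together with any witness in $\bD_{\bar w}$ is a witness for $\theta_i$; call such a witness \emph{standard}.

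The digraphs $\bD_{\bG,n}$ now give (T1). For (T2), take the class of digraphs with a key $\bar w$ such that $\bD_{\bar w}$ lies in the class $\calE$ for $\psi_i$. It is in P because there are only polynomially many keys. The additional $m+2$ elements of a standard witness are absorbed by increasing $c$.

In a model of $\theta_3$, the key chosen for $x$ lists all looped vertices, so it does not depend on $x$. Thus $\theta_3$ implies $\theta_1$. Conversely, standard witnesses for $\theta_1$ satisfy $\theta_3$. So $\Sub(\theta_3)=\Sub(\theta_1)$, and $\theta_3$ inherits (T1) and (T2).

Every digraph with more than $m+2$ loops satisfies $\theta_4$, and we add these digraphs to $\calE$. In every other digraph, $\Many$ never holds and there is at most one key, so $\theta_4$ and $\theta_2$ have the same witnesses. This applies in particular to $\bD_{\bG,n}$.

In a model of $\theta_5$, choose $w_0,\dots,w_m$ arbitrarily and let $w_{m+1}=w_0$. This tuple is not a key, so there is a looped vertex outside $\{w_0,\dots,w_m\}$. Hence there are at least $m+2$ looped vertices, and $\Ord$ provides a key. For this key $\forall x\forall y\exists z.\,\alpha_2$ holds, so $\theta_5$ implies $\theta_2$. Conversely, a standard witness for $\theta_2$ has exactly $m+2$ looped vertices, which form its only key, and therefore it satisfies $\theta_5$. So $\theta_5$ inherits (T1) and (T2) from $\theta_2$.
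\end{proof}

\subsection*{The $\exists\forall\exists^*$ fragment}
The dual prefix $\forall\exists\forall^*$ has only one existential quantifier, which must produce both the key and the table. We achieve this by placing them on a single cycle. Let $\xi(\bar w,x,y,z)$ be the conjunction of the following quantifier-free conditions.
\begin{itemize}
\item If $x=w_i$ with $i\le m$, then $y=w_{i+1}$.
\item If $x=w_{m+1}$, then $y$ is loopless and has the initial row label.
\item If $x$ is loopless, then it has exactly one label. If this is a final column label, then $y=w_0$. If it is not, then $y$ is loopless and $L(z)\vee\chi_1(x,y,z)$ holds.
\end{itemize}
We define
\[
\theta_6:=\forall x\,\exists y\,\forall\bar w\,\forall z.\ B_0(x,y)\wedge\neg\Many(\bar w,z)\wedge\big(K(\bar w)\Rightarrow\xi\big).
\]

\begin{lemma}\label{lem:six}
The sentence $\theta_6$ is tuned to $S$.
\end{lemma}

\begin{proof}
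Let $\calE$ be the class of digraphs with a directed $B_0$-cycle whose vertex set contains at most $m+2$ looped vertices and no key. Such a vertex set is a witness for $\theta_6$. To decide $\calE$ in polynomial time, run through all sets $Z$ of at most $m+2$ looped vertices that do not form a key, and look for a $B_0$-cycle within the union of $Z$ and the loopless vertices.

Let $\bD\in\Sub(\theta_6)\setminus\calE$. Take a witness $X$ and a function $f\colon X\to X$ choosing $y$ for each $x$. Let $Y$ be the vertex set of a cycle of $f$. The quantifiers after $\exists y$ are universal, so $Y$ is again a witness. It is a $B_0$-cycle with at most $m+2$ looped vertices. Since $\bD\notin\calE$, these vertices form a key $\bar w$.

The substructure of $\bD_{\bar w}$ on the loopless vertices of $Y$ has no clash: labels are unique by $\xi$, and~\eqref{eq:B} excludes $\beta_0\wedge\beta_1$. By $\xi$, the cycle runs through $w_0,\dots,w_{m+1}$ and then to a vertex with the initial row label. From there it obeys $\chi_1$ until it meets a final column label, at which point it returns to $w_0$. So it follows a $\Step$-path of rows to a final label, jumps once, and follows a $\Step$-path of columns from the initial label to a final one. By $\chi_1$, these two paths form a realization. Thus $Y$ consists of a key and a realization, and Lemma~\ref{lem:tables} gives (T2).

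For (T1) consider $\bD_{\bG,n}$. The relation $B_0$ is acyclic on its loopless vertices, and a $B_0$-cycle can enter the key only at $w_0$ and leave it only at $w_{m+1}$. So every $B_0$-cycle contains the whole key, and $\bD_{\bG,n}\notin\calE$. By the above, if $\bD_{\bG,n}\in\Sub(\theta_6)$, then $\bA_{\bG,n}$ contains a realization.

Conversely, given a realization in $\bA_{\bG,n}$, traverse the key, then its rows, and then its columns. This is a $B_0$-cycle. In particular, the pair formed by the last row and the first column is in $B_0$, because $b_{s,0}=0$ and elements $\cc(0,v)$ are compatible with all rows. The cycle satisfies $\xi$, so its vertex set is a witness. Lemma~\ref{lem:instances} completes the proof.
\end{proof}

With $p=m+4$, and after adding unused variables, the negations of $\theta_1,\dots,\theta_6$ have the prefixes
\begin{equation}\label{eq:six}
\forall^p\exists\forall\exists,\qquad \forall^p\exists\exists\forall,\qquad \exists\forall^p\exists,\qquad \exists\exists\forall^p,\qquad \exists^p\forall,\qquad \exists\forall\exists^p.
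\end{equation}

\begin{proposition}\label{prop:long}
From a log-space set $S$ one can compute a number $\ell$ with the following property. For every hard prefix $Q$ of length at least $\ell$, one can compute a digraph sentence $\phi$ with prefix $Q$ such that $\neg\phi$ is tuned to $S$.
\end{proposition}

\begin{proof}
Let $\ell=8p+3$. By Lemmas~\ref{lem:five} and~\ref{lem:six}, it suffices to show that $Q$ contains one of the prefixes~\eqref{eq:six}. An occurrence of $\exists\exists\forall$ or $\exists\forall\exists$ divides the rest of $Q$ into four segments, and one of them contains $\forall^p$ or $\exists^p$. The following table gives a subword of $Q$ in each case.
\[
\begin{array}{cc|cccc}
\text{occurrence}&\text{segment contains}&\text{first}&\text{second}&\text{third}&\text{fourth}\\\hline
\exists\exists\forall&\forall^p&\forall^p\exists\exists\forall&\exists\forall^p\exists&\exists\exists\forall^p&\exists\exists\forall^p\\
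\exists\exists\forall&\exists^p&\exists^p\forall&\exists^p\forall&\exists^p\forall&\exists\forall\exists^p\\
\exists\forall\exists&\forall^p&\forall^p\exists\forall\exists&\exists\forall^p\exists&\exists\forall^p\exists&\exists\exists\forall^p\\
\exists\forall\exists&\exists^p&\exists^p\forall&\exists^p\forall&\exists\forall\exists^p&\exists\forall\exists^p
\end{array}
\]
All of these occur in~\eqref{eq:six}.
\end{proof}

\section{Intermediate problems and the tractability problem}\label{sec:gaps}

Throughout this section we assume $\PO\neq\NP$. We first divide the integers into blocks, each long enough to defeat a given finite collection of algorithms for the clique problem.

Let $a\geq 2$. Consider a Turing machine with a description of length at most $a$, and stop it after $|G|^{2^a}$ steps on input $(\bG,n)$. It must fail to decide whether $\bG$ has a clique of size $n$ on some input with $a\le n\le|G|$. Otherwise the clique problem would be in P, since the inputs with $n<a$ can be solved by brute force. A search for such inputs, one for each of the finitely many machines, computes a number $\rho(a)\geq a$ such that each machine fails on an input with
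\[
a\le n\le |G|\le\rho(a).
\]
Fix a machine that reads $a$ in binary, computes $\rho(a)$, and writes it in unary on a work tape. Let $g(a)\geq\rho(a)$ be the number of work cells it uses. Define
\[
a_0:=2,\qquad a_{j+1}:=2^{g(a_j)},\qquad S_J:=\bigcup_{j\in J}\{a_j,\dots,a_{j+1}-1\}\quad\text{for }J\subseteq\mathbb N.
\]

\begin{lemma}\label{lem:logspace}
If $j\in J$ is decidable in space $O(j)$, then $S_J$ is a log-space set. A machine for $S_J$ can be computed from a machine for $J$ and its space bound.
\end{lemma}

\begin{proof}
On input $1^n$ with $n\geq 2$, compute $a_0,a_1,\dots$ in binary. Stop as soon as the computation of some $g(a_j)$ needs more than $\log_2 n$ cells. This happens precisely when $a_{j+1}>n$, so we find the $j$ with $a_j\le n<a_{j+1}$ in logarithmic space. Since $a_j\geq2^j$, we have $j\le\log_2n$, and $j\in J$ can be tested in logarithmic space as well.
\end{proof}

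\begin{lemma}\label{lem:diagonal}
Let $\psi$ be tuned to $S_J$ and let $\psi'$ be tuned to $S_{J'}$. If $J\setminus J'$ is infinite, then $\Sub(\psi)$ does not Turing-reduce to $\Sub(\psi')$.
\end{lemma}

\begin{proof}
Suppose that it does. By (T1) for $\psi$, some polynomial-time algorithm $M$ with oracle $\Sub(\psi')$ solves the clique problem on all inputs $(\bG,n)$ with $n\in S_J$ and $n\le|G|$. Its queries have at most $|G|^e$ elements, for a constant $e$. Let $c$ and $\calE$ be given by (T2) for $\psi'$.

Let $M_j$ simulate $M$, answering a query $\bA$ positively if and only if $\bA\in\calE$ or $\bA$ has a witness for $\psi'$ of size at most $a_j^c$. The machine $M_j$ has a description of length $O(\log a_j)$ and runs in time $|G|^{O(a_j^c)}$, where the implied constants do not depend on $j$. Choose $j\in J\setminus J'$ so large that the description length is at most $a_j$, the running time is at most $|G|^{2^{a_j}}$, and
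\[
\rho(a_j)^e<2^{\rho(a_j)}\le a_{j+1}.
\]

Consider an input with $a_j\le n\le|G|\le\rho(a_j)$. Then $n\in S_J$, and all queries have fewer than $a_{j+1}$ elements. Since $j\notin J'$, every member of $S_{J'}$ below $a_{j+1}$ is smaller than $a_j$. By (T2), all queries are therefore answered correctly. So $M_j$ is correct on all these inputs, contrary to the definition of $\rho$.
\end{proof}

\begin{corollary}\label{cor:J}
Let $\neg\phi$ be tuned to $S_J$. Then $\HER(\phi)$ is in P if and only if $J$ is finite. If both $J$ and $\mathbb N\setminus J$ are infinite, then $\HER(\phi)$ is coNP-intermediate.
\end{corollary}

\begin{proof}
If $J$ is finite, then (T2) gives a polynomial-time algorithm. If $J$ is infinite, apply Lemma~\ref{lem:diagonal} with $J'=\varnothing$ and an unsatisfiable sentence $\psi'$, which is tuned to $\varnothing$. It shows that $\HER(\phi)$ is not in P.

Finally, by Proposition~\ref{prop:csp} some sentence $\psi$ is tuned to $S_{\mathbb N}=\{2,3,\dots\}$, and $\Sub(\psi)$ is in NP. If $\mathbb N\setminus J$ is infinite, then by Lemma~\ref{lem:diagonal} this problem does not Turing-reduce to $\Sub(\neg\phi)$. Hence $\HER(\phi)$ is not coNP-hard under Turing reductions.
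\end{proof}

\begin{proposition}\label{prop:consequences}
Let $\Phi$ be a set of sentences. Suppose that from every log-space set $S$ one can compute some $\phi\in\Phi$ such that $\neg\phi$ is tuned to $S$. Then the sentences in $\Phi$ define infinitely many pairwise incomparable coNP-intermediate problems, and the tractability problem for $\Phi$ is $\Sigma^0_2$-hard.
\end{proposition}

\begin{proof}
The sets $J_i=\{j: j\equiv2^i \pmod{2^{i+1}}\}$, for $i\in\mathbb N$, are infinite, pairwise disjoint, and decidable in space $O(j)$. The first claim follows from Lemmas~\ref{lem:logspace} and~\ref{lem:diagonal} and Corollary~\ref{cor:J}.

For the second claim, recall that it is $\Sigma^0_2$-complete to decide whether a given machine enumerates a finite set~\cite{Soare}. We may assume that the machine never prints a number twice. Let $J$ be the set of all $j$ such that the machine prints a number in step $j$. This set is decidable in space $O(j)$, uniformly in the machine. So we can compute $\phi\in\Phi$ with $\neg\phi$ tuned to $S_J$. By Corollary~\ref{cor:J}, $\HER(\phi)$ is in P if and only if the enumerated set is finite.
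\end{proof}

The tractability problem is always in $\Sigma^0_2$: it asks for a polynomially clocked machine that agrees with $\HER(\phi)$ on all inputs.

\section{Hereditary model checking and quantifier prefixes}\label{sec:prefixes}

\subsection*{The tractable fragments}
We use two results of~\cite{HerFO}. If $\phi$ is a $\forall^*\exists^*$-sentence, then $\HER(\phi)$ is defined by a universal first-order sentence. If $\phi$ is a $\forall^*\exists\forall^*$-sentence, then $\HER(\phi)$ is in P. The next two lemmas settle the complexity in the second case. Completeness refers to log-space reductions.

\begin{lemma}\label{lem:NL}
If $\phi$ is a $\forall^*\exists\forall$-sentence, then $\HER(\phi)$ is in NL. For some $\exists\forall$-sentence over digraphs it is NL-complete.
\end{lemma}

\begin{proof}
Write $\neg\phi$ as $\exists x_1,\dots,x_k\forall y\exists z.\,\chi$, where we may assume $k\geq1$. For $\bar u\in A^k$, draw an arc from $y$ to $z$ whenever $\bA\models\chi(\bar u,y,z)$. Then $\bA\in\Sub(\neg\phi)$ if and only if, for some $\bar u$, there is a set containing all $u_i$ in which every element has an out-neighbour. Such a set exists if and only if an infinite walk starts at each $u_i$. It suffices to guess walks of length $|A|$, which can be done in NL, and NL is closed under complement.

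The sentence $\exists x\forall y.\,\neg E(x,y)$ hereditarily defines digraph acyclicity~\cite{HerFO}, which is NL-complete.
\end{proof}

The following lemma is a directed variant of the P-completeness of the high degree subgraph problem~\cite{AndersonMayr}.

\begin{lemma}\label{lem:P}
For $\phi=\exists x\forall y\forall z\,\big((E(x,y)\wedge E(x,z))\Rightarrow y=z\big)$, the problem $\HER(\phi)$ is P-complete.
\end{lemma}

\begin{proof}
A witness for $\neg\phi$ is a non-empty set in which every vertex has at least two out-neighbours. We reduce the monotone circuit value problem to $\Sub(\neg\phi)$; this suffices as P is closed under complement.

Let $o$ be the output gate. For each gate $u$ create vertices $u^1,u^2$, both with the following out-neighbours: none if $u$ is a false input; $o^1,o^2$ if $u$ is a true input; $v^1,w^2$ if $u=v\wedge w$; and $v^1,v^2,w^1,w^2$ if $u=v\vee w$.

If $o$ is true, then the copies of the true gates form a witness. Conversely, let $X$ be a witness. By induction along the circuit, every gate with a copy in $X$ is true. Following arcs inside $X$ we reach a copy of a true input, so $o^1\in X$ and $o$ is true.
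\end{proof}

\subsection*{Prefix classification}

\begin{theorem}\label{thm:main}
Every quantifier prefix $Q$ falls under exactly one of the following cases.
\begin{enumerate}
\item $Q$ is of the form $\forall^*\exists^*$. Then $\HER(\phi)$ is universally definable for every $\phi$ with prefix $Q$.
\item $Q$ is of the form $\forall^*\exists\forall$. Then $\HER(\phi)$ is in NL for every $\phi$ with prefix $Q$, and it is NL-complete for some such $\phi$ over each non-monadic signature.
\item $Q$ is of the form $\forall^*\exists\forall\forall\forall^*$. Then $\HER(\phi)$ is in P for every $\phi$ with prefix $Q$, and it is P-complete for some such $\phi$ over each non-monadic signature.
\item $Q$ is hard. If $\PO\neq\NP$, then the sentences with prefix $Q$ define coNP-complete problems as well as infinitely many pairwise incomparable coNP-intermediate problems, and their tractability problem is $\Sigma^0_2$-complete. These problems, and the $\Sigma^0_2$-hardness, are already obtained from each of the following:
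\begin{enumerate}
\item negative sentences $\phi$ with two binary and otherwise unary symbols such that $\HER(\phi)$ is a CSP;
\item sentences with one binary and otherwise unary symbols.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
A prefix that is not hard is of the form $\forall^*\exists^*$ or $\forall^*\exists\forall^*$, so the four cases partition the prefixes. The first three follow from the quoted results of~\cite{HerFO} and Lemmas~\ref{lem:NL} and~\ref{lem:P}.

Let $Q$ be hard. The sentences $\neg\psi_1$ and $\neg\psi_2$ have the prefixes $\exists\forall\exists$ and $\exists\exists\forall$, so one of them can be padded to the prefix $Q$. By Proposition~\ref{prop:csp} and Corollary~\ref{cor:onebinary}, the sentences with prefix $Q$ in (a), and also those in (b), satisfy the hypothesis of Proposition~\ref{prop:consequences}. This gives the intermediate problems and the $\Sigma^0_2$-hardness. For $S=\{2,3,\dots\}$, condition (T1) gives coNP-completeness.
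\end{proof}

Every CSP definable in monadic second-order logic is the CSP of an $\omega$-categorical structure~\cite{BKR}. As observed in~\cite{HerFO}, this applies to all CSPs in HerFO, and hence to those in case~4(a).

A fixed signature and a fixed prefix allow only finitely many inequivalent sentences. So the number of unary symbols in case~4 cannot be bounded. For a fixed signature we obtain the following classification instead.

\begin{theorem}\label{thm:fixed}
Assume $\PO\ne\NP$. There is a number $\ell$ such that the following hold for every non-monadic signature $\tau$.
\begin{enumerate}
\item For every hard prefix $Q$ of length at least $\ell$, there is a $\tau$-sentence $\phi$ with prefix $Q$ such that $\HER(\phi)$ is coNP-intermediate.
\item Let $\Pi$ be a decidable set of prefixes, and let $\Phi$ be the set of $\tau$-sentences with a prefix in $\Pi$. If $\Pi$ contains only finitely many hard prefixes, then the tractability problem for $\Phi$ is decidable. Otherwise it is $\Sigma^0_2$-complete, and the sentences in $\Phi$ define infinitely many pairwise incomparable coNP-intermediate problems.
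\end{enumerate}
\end{theorem}

\begin{proof}
Recall that digraph sentences can be translated into $\tau$-sentences with the same prefix and a log-space equivalent problem. For the first item, let $J$ be the set of even numbers, and apply Proposition~\ref{prop:long} and Corollary~\ref{cor:J} to $S_J$.

Suppose that $\Pi$ contains finitely many hard prefixes. For each of them there are finitely many quantifier-free parts up to logical equivalence, and this equivalence is decidable. So the answers for these prefixes can be stored in a finite list. For all other prefixes the answer is positive.

Otherwise, given a log-space set $S$, compute the number from Proposition~\ref{prop:long} and search $\Pi$ for a hard prefix of at least that length. This shows that the digraph sentences with a prefix in $\Pi$ satisfy the hypothesis of Proposition~\ref{prop:consequences}, and the claim follows.
\end{proof}

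By~\cite{ExtESO}, for every first-order sentence $\phi$ there is an extensional ESO sentence describing a problem that is polynomial-time equivalent to the complement of $\HER(\phi)$. Theorem~\ref{thm:main} therefore also proves the conjecture made there.

\begin{corollary}\label{cor:eso}
If $\PO\neq\NP$, then extensional ESO describes infinitely many pairwise incomparable NP-intermediate problems.
\end{corollary}

\section{Conclusion and Open Problems}\label{sec:open}
Assuming $\PO\neq\NP$, three properties of a quantifier prefix coincide: all its problems are in P, its problems have a P versus coNP-complete dichotomy, and its tractability problem is decidable. Our results do not settle the following questions.
\begin{enumerate}
\item Which of the finitely many hard prefixes not covered by the first item of Theorem~\ref{thm:fixed} admit coNP-intermediate problems over digraphs? In particular, do $\exists\exists\forall$ and $\exists\forall\exists$?
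\item Is every problem in HerFO polynomial-time equivalent to one with prefix $\exists\exists\forall$, or to one with prefix $\exists\forall\exists$?
\item Are there NP-intermediate CSPs of finitely bounded structures, as suggested in~\cite{ExtESO}?
\end{enumerate}

\end{document}
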